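# Optimal growth of Sobolev norms for forced anharmonic oscillators, for all times and uniformly in ħ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haus and Maspero constructed a smooth bounded forcing of the semiclassical anharmonic oscillator under which a Sobolev norm grows like $(\log t)^r$ up to times of order $\log^{1/2}(1/\hbar)$. We give explicit decaying forcings, independent of $\hbar$, that produce growth for all times, uniformly in $\hbar\in(0,1]$. Smooth forcings reach any prescribed subpolynomial lower bound, so the known $t^\epsilon$ upper bound is optimal. For Gevrey forcings of order $s\ge1$ we show that the optimal rate is $(\log t)^{srl/(l-1)}$, by proving matching lower and upper bounds.

## 1. Introduction

Fix integers $d\ge1$ and $l\ge2$. For $\hbar\in(0,1]$ consider
$$
i\hbar\,\partial_t\psi=(H+\beta(t)x_1)\psi,\qquad H=-\frac{\hbar^2}{2}\Delta+\frac1{2l}\sum_{j=1}^d x_j^{2l}. \tag{1}
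$$
Here $\beta$ is real and belongs to $C_b^\infty(\mathbb R)$, that is, it is bounded with all its derivatives. The propagator $\mathcal U^\hbar(t,t')$ is unitary on $L^2$ and preserves the Schwartz space [MR].

We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $\mathcal H^r$ for the space with norm $\|u\|_r=\|(1+H)^{r/2}u\|$. This norm is equivalent to the one in [HM], uniformly in $\hbar$ (see Section 2). Put $\langle t\rangle=(e^2+t^2)^{1/2}$.

### Previous results

* **Lower bound.** Haus and Maspero [HM] found $\beta\in C_b^\infty$ and a solution, starting from an $\hbar$-dependent coherent state, with $\|\psi(t)\|_r\ge K_1\log^r(2+t)$. This holds for small $\hbar$ and $2\le t\le K_2\log^{1/2}(K_3/\hbar)$.
* **Upper bound, smooth forcing.** For fixed $\hbar$ and every $\epsilon>0$, Bambusi, Grébert, Maspero and Robert [BGMR] proved $\|\psi(t)\|_r\le C_{r,\epsilon}\langle t\rangle^\epsilon\|\psi(0)\|_r$, extending [Nen, MR].
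* **Upper bound, analytic forcing.** Maspero and Robert [MR] proved a logarithmic bound. For (1) it reads $C(\log t)^{rl/(l-2)}$, as recorded in [HM], and it requires $l\ge3$.

These upper bounds are stated for $d=1$ and extend to (1) by separation of variables. To my knowledge the three results are the best available for (1).

Growth for infinite times is known in other models. For harmonic oscillators see [FR, LZ] and the references there; for tori see [Bo, Ch]. Unboundedness without a rate has been obtained for randomly forced equations by control methods [Ner].

### New results

Call a smooth even function $\Omega:\mathbb R\to[1,\infty)$ *admissible* if $\Omega(t)\to\infty$ and $t\dot\Omega/\Omega\to0$ as $t\to\infty$, and $(t\partial_t)^j\log\Omega$ is bounded for each $j\ge1$. Define
$$
\beta_\Omega(t)=\langle t\rangle^{-1/10}\cos\phi(t),\qquad \phi(t)=\int_0^t\Omega .
$$
Since $\Omega=t^{o(1)}$, the function $\beta_\Omega$ and all its derivatives tend to zero at infinity.

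**Theorem A.** *Let $\Omega$ be admissible and $\beta=\beta_\Omega$. There are positive constants $E_*$ and $c_r$ $(r\ge0)$, independent of $\hbar$, with the following property. For every $\hbar\in(0,1]$ there is a unit vector $\psi_0^\hbar$ in the range of $\mathbf 1(H\le E_*)$ such that*
$$
\|\mathcal U^\hbar(t,0)\psi_0^\hbar\|_r\ \ge\ c_r\,\Omega(t)^{\frac{rl}{l-1}}\qquad\text{for all }t\ge0,\ r\ge0 .
$$
*Moreover, for each $\hbar$ and $r$, every $\psi_0\in\mathcal H^r$ outside a closed hyperplane satisfies*
$$\liminf_{t\to\infty}\ \Omega(t)^{-\frac{rl}{l-1}}\|\mathcal U^\hbar(t,0)\psi_0\|_r>0 .$$

The data $\psi_0^\hbar$ are bounded in every $\mathcal H^r$, uniformly in $\hbar$.

For $s\ge1$, let $G^s$ be the class of real functions with $\sup_t|\beta^{(j)}(t)|\le C^{j+1}(j!)^s$ for some $C$ and all $j$. The case $s=1$ is the analytic class.

**Corollary B.** *The following bounds hold for all $t\ge0$, $r\geq 0$ and $\hbar\in(0,1]$, with data and constants as in Theorem A.*

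1. *Let $f\ge1$ satisfy $f(t)\le C_\epsilon\langle t\rangle^\epsilon$ for every $\epsilon>0$. Then some $\beta\in C_b^\infty$, independent of $\hbar$, gives $\|\psi(t)\|_r\ge c_rf(t)^r$.*
2. *The forcing $\beta(t)=\langle t\rangle^{-1/10}\cos\big(t\log^s\langle t\rangle\big)$ belongs to $G^s$ and gives $\|\psi(t)\|_r\ge c_r(\log\langle t\rangle)^{srl/(l-1)}$.*

**Theorem C.** *Let $\beta\in G^s$, $\hbar\in(0,1]$ and $r\ge0$. There is $C$ such that every solution of (1) satisfies*
$$
\|\psi(t)\|_r\le C\Big(\|\psi(0)\|_r+(\log\langle t\rangle)^{\frac{srl}{l-1}}\|\psi(0)\|\Big),\qquad t\in\mathbb R .
$$

Thus the theorem of [HM] holds with no restriction on time, for all $\hbar\in(0,1]$, and with faster growth. The bound of [BGMR] cannot be replaced by any single subpolynomial function. The optimal exponent for analytic forcing is $rl/(l-1)$, including for the quartic oscillator. The constant in Theorem C may depend on $\hbar$; uniformity is claimed only for the lower bounds.

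### Method

Set $\gamma=\frac1{l+1}$ and $p=\frac{2l}{l+1}$. The classical one-dimensional energy equals $c_0I^p$, where $I$ is the action and $c_0>0$. The orbit of frequency $\Omega(t)$ has energy
$$\mathcal E(t)=c_0\big(\Omega(t)/(pc_0)\big)^{2l/(l-1)}.$$
Theorem A follows from the existence of a solution locked to this moving resonance.

**Proposition D.** *Let $\beta=\beta_\Omega$ with $\Omega$ admissible. There are $L^2$-normalized solutions $\psi_*^\hbar$ of (1) such that, for every $\epsilon>0$,*
$$
\lim_{t\to\infty}\ \sup_{0<\hbar\le1}\big\|\mathbf 1\big(|H/\mathcal E(t)-1|>\epsilon\big)\psi_*^\hbar(t)\big\|=0 .
$$

A normal form reduces (1) near the resonance to a slowly varying quantum pendulum (Section 3). After a time $T_\hbar$ we follow its ground state adiabatically (Section 4). Before $T_\hbar$ we use an almost monotone observable to show that the same solution stays in the well of the pendulum (Section 5).

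The mechanism is known in physics as autoresonance in the classical regime and ladder climbing in the quantum regime [MFZ, BFGS]. The proof also uses quantum normal forms in the spirit of [BGMR], Kato's adiabatic argument [K], and integration from $t=+\infty$ as in [FR]. Theorem C uses Neishtadt's averaging scheme [Nei].

## 2. The oscillator in its eigenbasis

Let $A=-\frac12\partial_y^2+y^{2l}/(2l)$ on $L^2(\mathbb R)$. It has simple eigenvalues $0<\lambda_0<\lambda_1<\cdots$ and real normalized eigenfunctions $e_n$. Let $Y$ be multiplication by $y$, and write $B_{mn}=\langle e_m,Be_n\rangle$. By parity $Y_{nn}=0$. Choose the signs of the $e_n$ so that $Y_{n+1,n}\le0$. Define
$$
Ne_n=ne_n,\qquad Se_n=e_{n+1},\qquad \delta B=S^*BS-B .
$$
Thus $(\delta B)_{mn}=B_{m+1,n+1}-B_{mn}$.

Let $\Psi^\mu$ be the class of Weyl quantizations of symbols satisfying
$$|\partial_y^i\partial_\eta^ja|\le C_{ij}(1+\eta^2+y^{2l})^{(\mu-\gamma i-(1-\gamma)j)/p}.$$
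We use the following classical facts. They are due to Helffer and Robert [HR1, HR2]; see also the treatment of anharmonic oscillators in [BGMR].

* **(P1)** The classes $\Psi^\mu$ have the usual symbolic calculus, with asymptotic summation and $[\Psi^\mu,\Psi^{\mu'}]\subset\Psi^{\mu+\mu'-1}$. Operators in $\Psi^0$ are bounded, and smoothing operators belong to every $\Psi^\mu$. For real $\mu$, the operator $(A/c_0)^{\mu/p}$ lies in $\Psi^\mu$ and has principal symbol $I^\mu$. The analogous statement holds for $-\partial_y^2+y^{2l}/(2l)$.
* **(P2)** There is a complete asymptotic expansion $(\lambda_n/c_0)^{1/p}\sim n+\sum_{j\ge0}a_jn^{-j}$. Consequently $N\in\Psi^1$, with principal symbol $I$.
* **(P3)** (Egorov.) For $B\in\Psi^\mu$, the map $\tau\mapsto e^{i\tau N}Be^{-i\tau N}$ is continuous into $\Psi^\mu$, and the principal symbol is transported by the Hamiltonian flow of $I$.

By (P2) and Borel summation, $\lambda_n=\lambda(n)$ for a smooth function $\lambda$ with
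$$
\partial_u^j\big(\lambda(u)-c_0u^p\big)=O(u^{p-1-j}),\qquad u\ge1 . \tag{2}
$$
Put $n_+=\max(n,1)$.

**Lemma 1.** *There is $b_0>0$ such that, for all $j,k\ge0$,*
$$
|(\delta^jY)_{mn}|\le C_{jk}\,n_+^{\gamma-j}\langle m-n\rangle^{-k},
$$
*and the $j$-th difference of the sequence $Y_{n+1,n}+b_0n^\gamma$ is $O(n_+^{\gamma-1-j})$.*

*Proof.* Let $\vartheta$ be the angle conjugate to $I$, vanishing at the left turning point. By homogeneity $y=I^\gamma\mathsf y(\vartheta)$, where $\mathsf y$ is even and has the sign of $-\cos\vartheta$. Hence
$$b_0:=-\frac1{2\pi}\int_0^{2\pi}\mathsf y(\vartheta)\cos\vartheta\,d\vartheta>0 .$$
The first subdiagonal of $Y$ is $Y_1=\frac1{2\pi}\int_0^{2\pi}e^{-i\tau}e^{i\tau N}Ye^{-i\tau N}d\tau$. By (P3) it lies in $\Psi^\gamma$ and has principal symbol $-b_0I^\gamma e^{i\vartheta}$.

Let $T=-b_0^{-1}Y_1(A/c_0)^{-\gamma/p}\in\Psi^0$. It is a weighted shift with nonnegative weights, and $T^*T-1\in\Psi^{-1}$. The partial sum $T\sum_{j<k}\binom{-1/2}{j}(T^*T-1)^j$ is therefore a weighted shift with weights $1+O(n_+^{-k})$. So $S$ differs from an asymptotic sum of this series by a smoothing operator. This gives $S\in\Psi^0$ and $S-T\in\Psi^{-1}$.

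For $B\in\Psi^\mu$ we now have $\delta B=S^*[B,S]\in\Psi^{\mu-1}$. Also $\operatorname{ad}_N$ preserves $\Psi^\mu$ and multiplies $B_{mn}$ by $m-n$. Since $\|Be_n\|\le Cn_+^\mu$, it follows that
$$|(\delta^jB)_{mn}|\le Cn_+^{\mu-j}\langle m-n\rangle^{-k}.$$
Apply this to $Y\in\Psi^\gamma$ and to $Y_1+b_0S(A/c_0)^{\gamma/p}\in\Psi^{\gamma-1}$, and use (2). ∎

**Reduction to $d=1$.** The substitution $x=\hbar^\gamma y$ gives $H=\hbar^p\sum_jA_j$, where $A_j$ is $A$ acting in $y_j$. Hence
$$\|u\|_r\asymp\|u\|+\hbar^{pr/2}\sum_j\|A_j^{r/2}u\|$$
uniformly in $\hbar$. By (P1) the same is true of the norm of [HM], which has $\hbar^2$ in place of $\hbar^2/2$.

The terms with $j\ge2$ are conserved by (1). Tensoring a one-dimensional solution with ground states in the other variables adds energy $O(1)$. It therefore suffices to prove Proposition D and Theorem C for $d=1$, where (1) becomes
$$
i\dot\psi=\big(\hbar^{p-1}A+\hbar^{\gamma-1}\beta(t)Y\big)\psi . \tag{3}
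$$

We embed $\ell^2(\mathbb N_0)$ in $\ell^2(\mathbb Z)$ and extend $A$ and $Y$ by zero. The matrix bounds of Lemma 1 remain valid, because $n_+\le C_j\langle m-n\rangle$ whenever a $j$-th difference crosses the boundary. We identify $\ell^2(\mathbb Z)$ with $L^2(\mathbb T)$, so that $N=-i\partial_\theta$ and $S=e^{i\theta}$.

Writing $B_k(n)=B_{n+k,n}$, we have the identity
$$
[B,B']_k(n)=\sum_j\Big\{\big(B_{k-j}(n+j)-B_{k-j}(n)\big)B'_j(n)-B_{k-j}(n)\big(B'_j(n+k-j)-B'_j(n)\big)\Big\}. \tag{4}
$$

## 3. Normal form near the resonance

In Sections 3–5 we take $t\ge t_0$, where $t_0$ is large and independent of $\hbar$. **All constants are independent of $t$ and $\hbar$, and $o(1)$ refers to $t\to\infty$ uniformly in $\hbar$.**

### 3.1 Parameters

Define the resonant quantum number $\nu=\nu(t,\hbar)$ as the large solution of $\hbar^{p-1}\lambda'(\nu)=\Omega(t)$. Put
$$
h=\frac1\nu,\qquad \xi=hN-1,\qquad \xi_n=hn-1,\qquad \varepsilon=\frac{b_0\langle t\rangle^{-1/10}(\hbar\nu)^{\gamma-1}}{\Omega}.
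$$
By (2), $\hbar\nu\asymp\Omega^{1/(p-1)}$. The map $\log u\mapsto\log\lambda'(u)$ has derivative tending to $p-1>0$ and bounded higher derivatives. Hence
$$
h=o(1),\qquad \frac{t\dot\nu}{\nu}=o(1),\qquad \frac{t\dot\varepsilon}{\varepsilon}=-\frac1{10}+o(1),\qquad t^{-\frac1{10}-o(1)}\le\varepsilon\le Ct^{-\frac1{10}}, \tag{5}
$$
and $(t\partial_t)^j\log\nu$ and $(t\partial_t)^j\log\varepsilon$ are bounded for $j\ge1$. Equation (3) reads
$$
i\dot\psi=\Omega\nu(\Lambda+\varepsilon V_1)\psi,\qquad \Lambda=\frac{A}{\nu\lambda'(\nu)},\qquad V_1=\frac{\cos\phi}{b_0\nu^\gamma}\,Y .
$$

For $|\xi|\le\frac12$, the diagonal operator $\Lambda-hN$ equals a scalar plus
$$
D^0(\nu,\xi)=\xi^2\int_0^1(1-\tau)\frac{\nu\lambda''(\nu+\tau\nu\xi)}{\lambda'(\nu)}\,d\tau .
$$
The function $D^0$ is convex in $\xi$. The integral is comparable to $1$ and has bounded derivatives in $(\log\nu,\xi)$.

Fix a smooth nondecreasing $\Phi$ that equals the identity near $0$ and equals a constant $D_\infty>0$ beyond $\inf_{\nu,\,|\xi|=1/4}D^0$. Set $D=\Phi(D^0)$ for $|\xi|\le\frac12$ and $D=D_\infty$ elsewhere. Then $D$ is monotone on each side of $\xi=0$, and
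$$
D\asymp\min(\xi^2,1),\qquad |\xi\partial_\xi D|+|\nu\partial_\nu D|\le CD . \tag{6}
$$

### 3.2 A matrix calculus

Let $w_n=\nu/n_++|n|/\nu$. Then $w_n\ge1$, $w_m\le C\langle m-n\rangle w_n$, and $\sum_nw_n^{-2}\le C\nu$. For families of matrices $B(t,\hbar)$ consider the estimates
$$
\big|\big((t\partial_t)^i(\nu\delta)^jB\big)_{mn}\big|\le C_{ijk\mu}\,w_n^{\mu}\langle m-n\rangle^{-k}\qquad(k\ge0).
$$
Write $B\in\mathcal T$ if for each $i,j$ they hold for some $\mu$. Write $B\in\mathcal L$ if they hold for all $i,j$ and all real $\mu$.

By (2) and Lemma 1, $\Lambda$ and $\nu^{-\gamma}Y$ belong to $\mathcal T$. So do smooth functions of $\theta$ and the scalars $h$, $\varepsilon$ and $(t\Omega\varepsilon)^{-1}$. The class $\mathcal L$ contains $D-D_\infty$, and $\chi(\xi)$ for each $\chi\in C_c^\infty(-\frac12,\frac12)$.

Let $\mathcal T_\phi$ and $\mathcal L_\phi$ consist of finite sums $\sum_qe^{iq\phi(t)}B^q$ with coefficients in $\mathcal T$ and $\mathcal L$ respectively. The coefficients are part of the data, and "symmetric" means $(B^q)^*=B^{-q}$. For remainders we use the norm
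$$\|R\|_*=\|R\|+\|[N,R]\|+\nu\|[S,R]\| .$$

**Lemma 2.**

1. *$\mathcal T$ is an algebra, $\mathcal L$ is an ideal in it, and $\nu[\mathcal T,\mathcal L]\subset\mathcal L$. If $B\in\mathcal L$, then $\|B\|_*\le C$.*
2. *If $B\in\mathcal L_\phi$, or if $B$ is a smooth function of $\theta$, then $\|[B,R]\|\le Ch\|R\|_*$.*
3. *If $G\in\mathcal L_\phi$ is symmetric and $|\tau|\le1$, then $\|e^{i\tau\nu G}Re^{-i\tau\nu G}\|_*\le C\|R\|_*$. Conjugation by $e^{i\phi N}$ preserves $\|\cdot\|_*$.*

*Proof.* Part 1 follows from the Leibniz rule, the properties of $w_n$, identity (4) and Schur's test.

For part 2, the bound $\|[S^k,R]\|\le|k|h\|R\|_*$ handles functions of $\theta$. If $B\in\mathcal L$, write $B=\sum_kS^kB_k(N)$ and $B_k(n)=\int_{-\pi}^\pi\hat B_k(\tau)e^{in\tau}d\tau$. Then
$$\|[B_k(N),R]\|\le\|[N,R]\|\int|\tau\hat B_k|\,d\tau .$$
Cauchy–Schwarz with weight $1+\nu^2\tau^2$, followed by Plancherel, gives
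$$
\int|\tau\hat B_k|\,d\tau\le C\nu^{-1/2}\big(\|\delta B_k\|_{\ell^2}+\nu\|\delta^2B_k\|_{\ell^2}\big)\le Ch\langle k\rangle^{-2}.
$$
Now sum over $k$.

For part 3, let $R_\tau$ be the conjugated operator and let $Q\in\{N,\nu S\}$. Then
$$\partial_\tau[Q,R_\tau]=i\nu[G,[Q,R_\tau]]+i\nu[[Q,G],R_\tau].$$
The first term generates an isometric flow. Since $[Q,G]\in\mathcal L_\phi$, part 2 bounds the second by $C\|R_\tau\|_*$, and Gronwall's lemma applies. The last assertion follows from $e^{i\phi N}Se^{-i\phi N}=e^{i\phi}S$. ∎

### 3.3 Reduction to a pendulum

Fix $M=30$. Put $J=1-\cos\theta$ and $\operatorname{Re}B=(B+B^*)/2$.

**Lemma 3.** *There are constants $\rho>0$, $k_0\ge1$ and a unitary family $\mathcal V(t)$ with $\|[\mathcal V,D]\|\le C\varepsilon$, such that $v=\mathcal V\psi$ transforms (3) into*
$$
i\dot v=\Omega\nu\big(K+K^{\rm out}+\varepsilon^MR\big)v,\qquad K=D+\varepsilon(J+W). \tag{7}
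$$
*All the operators are symmetric, and:*

* *$\|R\|_*\le C$;*
* *$K^{\rm out}_{mn}=0$ if $|\xi_m|\le\rho$ or $|\xi_n|\le\rho$;*
* *$W_{mn}=0$ for $|m-n|>k_0$;*
* *for some real $\sigma\in C_c^\infty(-\frac12,\frac12)$ with $\sigma(0)=0$,*
$$
W\in\operatorname{Re}\big(\sigma(\xi)\cos\theta\big)+h\mathcal L+\varepsilon\mathcal L. \tag{8}
$$

*Proof.* Call the entry $B^q_{mn}$ *resonant* if $m-n+q=0$. Call $B\in\mathcal T_\phi$ *normal* if its nonresonant entries vanish whenever $\xi_m$ or $\xi_n$ lies in some fixed neighbourhood of $0$.

We show by induction on $j\le M$ that the Hamiltonian, divided by $\Omega\nu$, can be brought to the form
$$
\mathsf H_j=\Lambda+\varepsilon Z_j+\varepsilon^jV_j+\varepsilon^MR_j .
$$
Here $Z_j$ is normal, $V_j\in\mathcal T_\phi$ (and $V_j\in\mathcal L_\phi$ if $j\ge2$), and $\|R_j\|_*\le C$. We start with $Z_1=R_1=0$.

*Divisors.* Suppose $V_j$ has harmonics $|q|\le q_0$. Choose a cutoff $\chi_j$ equal to $1$ near $0$. If its support is small enough and $t_0$ is large, (2) gives
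$$
\Big|\frac{\lambda_m-\lambda_n}{\lambda'(\nu)}-(m-n)\Big|\le\frac12\qquad\text{for }\xi_n\in\operatorname{supp}\chi_j,\quad |m-n|\le q_0+1 .
$$
Put $\Delta^q_{mn}=(\lambda_m-\lambda_n)/\lambda'(\nu)+q$. Since $\lambda_m$ is nondecreasing in $m$, we get $|\Delta^q_{mn}|\ge\frac12$ for every nonresonant entry with $\xi_m$ or $\xi_n$ in $\operatorname{supp}\chi_j$.

*Homological equation.* Define
$$
(V^{\rm nr})^q_{mn}=\mathbf 1_{m-n+q\ne0}\big[1-(1-\chi_j(\xi_m))(1-\chi_j(\xi_n))\big](V_j)^q_{mn},
\qquad G^q_{mn}=\frac{-i\,(V^{\rm nr})^q_{mn}}{\Delta^q_{mn}},
$$
with $G^q_{mn}=0$ when the numerator vanishes. Both are symmetric, and $V^{\rm nr}\in\mathcal L_\phi$.

In the formula for $G$ we may replace $1/\Delta$ by a smooth function of $\Delta$, bounded with all its derivatives, that equals $1/\Delta$ for $|\Delta|\ge\frac12$. The derivatives of $\Delta^q_{mn}$ under $t\partial_t$ and $\nu\delta$ grow at most polynomially in $w_n$ and $\langle m-n\rangle$. Hence $G\in\mathcal L_\phi$. By construction,
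$$
i\nu[G,\Lambda]-\partial_\phi G+V^{\rm nr}=0 .
$$

*Conjugation.* Let $X_j=\nu\varepsilon^jG$. The operators $e^{i\tau X_j}$ preserve rapidly decreasing sequences, on which we compute. Multiplying the unknown by $e^{iX_j}$ replaces $\mathsf H_j$ by
$$
e^{iX_j}\mathsf H_je^{-iX_j}-\int_0^1e^{i\tau X_j}\frac{\dot X_j}{\Omega\nu}e^{-i\tau X_j}\,d\tau .
$$
Because $(t\Omega\varepsilon)^{-1}\in\mathcal T$, we have $\dot X_j/(\Omega\nu)\in\varepsilon^j\partial_\phi G+\varepsilon^{j+1}\mathcal L_\phi$. Also $[X_j,\mathcal T_\phi]\subset\varepsilon^j\mathcal L_\phi$.

Expand all conjugations, except that of $R_j$, by Taylor's formula to order $M$. By Lemma 2(3), the integral remainders and the conjugate of $\varepsilon^MR_j$ are $O(\varepsilon^M)$ in $\|\cdot\|_*$. This yields $\mathsf H_{j+1}$ with
$$Z_{j+1}=Z_j+\varepsilon^{j-1}(V_j-V^{\rm nr}),$$
which is normal. At $j=M$ we absorb $V_M$ into the remainder.

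*Rotating frame.* Multiply the unknown by $e^{i\phi N}$. This replaces $\Lambda$ by $\Lambda-hN$, and $Z_M$ by the matrix with entries $\sum_qe^{i(m-n+q)\phi}(Z_M)^q_{mn}$. In rows and columns with small $|\xi|$, this matrix coincides with the band matrix $B$ given by $B_{mn}=(Z_M)^{n-m}_{mn}$.

Modulo $\varepsilon\mathcal L$, the only entries of $B$ are $B_{n+1,n}=B_{n,n+1}=Y_{n+1,n}/(2b_0\nu^\gamma)$. Take $\chi_0\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and set
$$W=\chi_0(\xi)(B+\cos\theta)\chi_0(\xi).$$
Lemma 1 gives (8) with $\sigma(\xi)=\chi_0(\xi)^2\big(1-(1+\xi)^\gamma\big)$. After removing a scalar by a phase factor, we obtain (7) for small $\rho$.

Finally, $\|[X_j,D]\|\le C\varepsilon$ for each $j$, which gives the bound on $[\mathcal V,D]$. ∎

From (6) and (8), every unit vector $x$ satisfies
$$
|\langle x,Wx\rangle|\le C\big(\|D^{1/2}x\|+h+\varepsilon\big). \tag{9}
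$$

### 3.4 Localization

Denote the Heisenberg derivative for $K$ by
$$\nabla F=\dot F+i\Omega\nu[K,F].$$
Fix $\chi=\chi(\xi)$ with $0\le\chi\le1$, supported in $|\xi|<\rho$ and equal to $1$ for $|\xi|\le\rho/2$. Then $\chi K^{\rm out}=K^{\rm out}\chi=0$.

For $0\le j\le M$ put $E_j=\mathbf 1(|N-\nu|\ge\rho\nu/4+jk_0)$. Since $K$ has bandwidth $k_0$ and $\nu$ is large, the operator $\Gamma=\nabla\chi$ satisfies
$$
\Gamma=E_M\Gamma E_M,\qquad\|\Gamma\|\le C\Omega\varepsilon . \tag{10}
$$
By (6) and the band structure, for $1\le j\le M$,
$$
E_jKE_j\ge cE_j,\qquad \|E_jK(1-E_j)x\|\le C\varepsilon\|E_{j-1}x\| . \tag{11}
$$

By (5), $h\varepsilon^{-5/4}$ increases to infinity for each $\hbar$. Let $T_\hbar$ be the first time $t\ge t_0$ at which $h\ge\varepsilon^{5/4}$.

## 4. Late times

In this section $t\ge T_\hbar$, so $h\ge\varepsilon^{5/4}$. Define $\kappa\geq 1$ by $\kappa^2=\max(1,\sqrt\varepsilon/h)$. Then
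$$
\varepsilon^{7/4}\le\frac{\varepsilon}{\kappa^2}\le h^2\kappa^2,\qquad h\kappa^3\le h+\varepsilon^{1/8},\qquad \varepsilon\kappa^2\le\varepsilon^{1/4}. \tag{12}
$$

**Lemma 4.** *The bottom of the spectrum of $K$ is a simple eigenvalue $\mu\le Ch^2\kappa^2=o(1)$. It is separated from the rest of the spectrum by at least $\varepsilon^2$.*

*Proof.* First consider $K_0=D+\varepsilon J$, whose quadratic form is
$$\sum_n D_n|x_n|^2+\frac\varepsilon2\sum_n|x_{n+1}-x_n|^2 .$$
A tent function of width $\kappa$, centred at an integer nearest to $\nu$, gives
$$\mu_0:=\inf\operatorname{spec}K_0\le C(h^2\kappa^2+\varepsilon/\kappa^2)\le Ch^2\kappa^2 .$$
This is below the essential spectrum, which starts at $D_\infty$. So there is a strictly positive ground state $a$, and
$$\tfrac\varepsilon2(a_{n+1}-2a_n+a_{n-1})=(D_n-\mu_0)a_n .$$

The set $\{n:D_n\le\mu_0\}$ is an interval contained in $|n-\nu|\le C\kappa$. The differences $a_{n+1}-a_n$ therefore increase, then decrease, then increase, and they tend to $0$ at both ends. Thus $a$ is nondecreasing up to a maximum point $n_*$ and nonincreasing afterwards, with $|n_*-\nu|\le C\kappa$.

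Let $x$ be a finitely supported unit vector with $x_{n_*}=0$. Summation by parts gives
$$
Q(x):=\langle x,(K_0-\mu_0)x\rangle=\frac\varepsilon2\sum_ka_ka_{k+1}\Big|\frac{x_{k+1}}{a_{k+1}}-\frac{x_k}{a_k}\Big|^2 .
$$
On every edge $(k,k+1)$ between $n_*$ and $n$ we have $a_ka_{k+1}\ge a_n^2$. Cauchy–Schwarz then yields
$$|x_n|^2\le2|n-n_*|\,Q(x)/\varepsilon .$$
If $Q(x)\le\varepsilon/\kappa^2$, then $\langle x,Dx\rangle\le Ch^2\kappa^2$. By (6), at least half the mass of $x$ then lies in $|n-n_*|\le C'\kappa$. Summing the last display over this set gives $\frac12\le C\kappa^2Q(x)/\varepsilon$. In either case,
$$Q(x)\ge g_0:=c\,\varepsilon/\kappa^2 .$$
By density this holds for all unit vectors with $x_{n_*}=0$.

Now pass to $K$. By (9), for unit $x$,
$$|\langle x,(K-K_0)x\rangle|\le C\varepsilon\big(\langle x,K_0x\rangle^{1/2}+h+\varepsilon\big).$$
By (12), $\varepsilon(h\kappa+\varepsilon)=o(g_0)$. Testing with $a$ gives $\inf\operatorname{spec}K\le\mu_0+g_0/4$. The function $z\mapsto z-C\varepsilon\sqrt z$ is increasing for $z\ge g_0$, so $K\ge\mu_0+3g_0/4$ as a form on the hyperplane $x_{n_*}=0$. The min–max principle gives a simple lowest eigenvalue with gap at least $g_0/2\ge\varepsilon^2$. ∎

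Let $\varphi(t)$ be a normalized ground state of $K$, with its phase chosen so that $\langle\varphi,\dot\varphi\rangle=0$.

**Lemma 5.** *Equation (7) has a solution $v_*$ of norm one such that $\operatorname{dist}\big(v_*(t),e^{i\mathbb R}\varphi(t)\big)\le Ct^{-1/3}$ for $t\ge T_\hbar$. Moreover $\|(1-\chi)\varphi\|\le C\varepsilon^M$.*

*Proof.* Let $\varphi_1\perp\varphi$ solve $(K-\mu)\varphi_1=\dot\varphi$. We have $\|\partial_t^jK\|\le Ct^{-j}$. Differentiate the contour integrals for the eigenprojection and the reduced resolvent, on a circle of radius $\varepsilon^2/2$ about $\mu$. This gives
$$
\|\partial_t^j\varphi\|\le\frac C{(t\varepsilon^2)^j}\quad(j=1,2),\qquad\|\varphi_1\|\le\frac C{t\varepsilon^4},\qquad\|\dot\varphi_1\|\le\frac C{t^2\varepsilon^6}.
$$
By (5), $\|\varphi_1\|\le Ct^{-1/2}$ and $\|\dot\varphi_1\|\le Ct^{-4/3}$.

If $(K-\mu)x=x'$, then (11) gives $\|E_jx\|\le C\|E_jx'\|+C\varepsilon\|E_{j-1}x\|$. Apply this successively to
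$$(K-\mu)\varphi=0,\qquad (K-\mu)\dot\varphi=-(\dot K-\dot\mu)\varphi,\qquad (K-\mu)\varphi_1=\dot\varphi .$$
Since $\dot K$ also has bandwidth $k_0$, induction on $j\le M$ gives
$$\|E_j\varphi\|\le C\varepsilon^j,\qquad \|E_j\dot\varphi\|+\|E_j\varphi_1\|\le C\varepsilon^{j-1}.$$
In particular $\|(1-\chi)\varphi\|\le C\varepsilon^M$.

Put
$$z=e^{-i\int\Omega\nu\mu\,dt}\Big(\varphi+\frac{i\varphi_1}{\Omega\nu}\Big).$$
A direct computation gives
$$\|(i\partial_t-\Omega\nu K)z\|=\Big\|\partial_t\frac{\varphi_1}{\Omega\nu}\Big\|\le Ct^{-4/3}.$$
The finitely supported vector $\chi z$ solves (7) up to the error
$$\chi(i\partial_t-\Omega\nu K)z+i\Gamma z-\Omega\nu\varepsilon^MR\chi z .$$
By (10), the localization bounds above and $\nu\le\varepsilon^{-5/4}$, this error is $O(t^{-4/3})$.

Let $\mathcal W$ be the unitary propagator of (7). Then $\mathcal W(t_0,t)\chi z(t)$ converges to a unit vector as $t\to\infty$, at rate $O(t^{-1/3})$. Take this vector as $v_*(t_0)$. ∎

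## 5. Early times

Suppose $T_\hbar>t_0$. In this section $t_0\le t\le T_\hbar$, so $h\le\varepsilon^{5/4}$.

We use the following elementary inequality. If $B_1$ and $B_2$ are bounded self-adjoint operators, possibly on different spaces, with $B_1\ge b_1>b_2\ge B_2$, then
$$
\|X\|\le\frac{\|B_1X-XB_2\|}{b_1-b_2}. \tag{13}
$$
It follows from $X=\int_0^\infty e^{-\tau B_1}(B_1X-XB_2)e^{\tau B_2}d\tau$.

Choose a real $\Theta\in C^\infty(\mathbb T)$ with $\Theta(\theta)=\theta$ for $|\theta|\le\pi/2$. Define
$$
L_0=\frac K\varepsilon,\qquad\alpha=\frac{\dot\nu}{\Omega\nu\varepsilon},\qquad L=L_0+\alpha\Theta,\qquad\Pi=\mathbf 1(L\le\tfrac12).
$$
The term $\alpha\Theta$ compensates for the motion of the resonance. We have $|\alpha|\le C/(t\Omega\varepsilon)$ and $|\dot\alpha|\le C/(t^2\varepsilon)$. By (9), both $L_0$ and $L$ are at least $J-\frac1{10}$.

Fix a real $g\in C_c^\infty(\frac14,\frac13)$ with $\int g^2=1$. Fix $f\in C_c^\infty(\mathbb R)$ with $f(x)=\int_x^\infty g^2$ for $x\ge-1$. Put $F=f(L)$, so that $0\le F\le\Pi$.

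**Lemma 6.** *As an operator inequality, $\nabla F\le C\varepsilon^{1/4}/t$.*

*Proof.* Call an operator *negligible* if its norm is $O(\varepsilon^{1/4}/t)$. In particular, terms of size $h/(t\varepsilon)$ are negligible.

**Step 1: the derivative of $L$.** For $B\in\mathcal L$,
$$[B,S^k]=(B-S^kBS^{-k})S^k=\big(k\,\delta B+O(k^2h^2)\big)S^k .$$
Summing the Fourier series of $\Theta$ gives $i[B,\Theta]=(\delta B)\Theta'+O(h^2)$. Let $\partial^c=\partial_t+\dot\nu\,\delta$. Then
$$
\nabla L=\dot L_0+i\dot\nu[L_0,\Theta]+\dot\alpha\Theta=\partial^cL_0+\Xi+\text{negligible},\qquad \Xi=\dot\nu\,(\delta L_0)(\Theta'-1).
$$

We have $\dot\xi=-(\dot\nu/\nu)(1+\xi)$ and $\delta\xi=h$. So on $D$ and on $\sigma(\xi)$, the operator $\partial^c$ acts as $\frac{\dot\nu}\nu(\nu\partial_\nu-\xi\partial_\xi)$, up to an error $O(h/t)$. Also $\partial^cJ=0$. Hence
$$
\nabla L=P+\Xi+\text{negligible},\qquad P=\frac1\varepsilon\Big[-\frac{\dot\varepsilon}\varepsilon D+\frac{\dot\nu}\nu(\nu\partial_\nu-\xi\partial_\xi)D\Big]+\partial^cW .
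$$

By (5) and (6), the first term of $P$ is at least $D/(20t\varepsilon)$. By (8),
$$\partial^cW=-\frac{\dot\nu}\nu\operatorname{Re}\big(\xi\sigma'(\xi)\cos\theta\big)+O(\varepsilon/t).$$
For unit $x$, therefore,
$$|\langle x,(\partial^cW)x\rangle|\le\frac Ct\big(\|D^{1/2}x\|+\varepsilon\big)\le\frac{\langle x,Dx\rangle}{20t\varepsilon}+\frac{C'\varepsilon}t .$$

The first term of $P$ commutes with $D$ and belongs to $(t\varepsilon)^{-1}\mathcal L$ modulo a scalar. The second belongs to $t^{-1}\mathcal L$. Together with Lemma 2, these facts give
$$
P\ge-\frac{C\varepsilon}t,\qquad\|[L,P]\|\le\frac{Ch}{t\varepsilon}. \tag{14}
$$

**Step 2: $\Xi\Pi$ and $\Pi\Xi$ are negligible.** Let $Q=\mathbf 1(J\le\frac34)$ and $L'=L+Q$, so that $L'\ge\frac{13}{20}$. Differentiating $e^{-\tau L'}e^{\tau L}\Pi$ in $\tau$ gives
$$\Pi=\int_0^\infty e^{-\tau L'}Q\,e^{\tau L}\Pi\,d\tau .$$
For $k\ge1$ we have $\|\operatorname{ad}_J^kL'\|=\|\operatorname{ad}_J^kL\|\le C_kh^k/\varepsilon\le C_k\varepsilon^{k/4}$. Iterating Duhamel's formula gives
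$$\|\operatorname{ad}_J^5e^{-\tau L'}\|\le C\varepsilon^{5/4}(1+\tau)^5e^{-13\tau/20}.$$
Five applications of (13) give
$$\|\mathbf 1(J\ge1)e^{-\tau L'}Q\|\le4^5\|\operatorname{ad}_J^5e^{-\tau L'}\| .$$
Since $\|e^{\tau L}\Pi\|\le e^{\tau/2}$, we conclude that $\|\mathbf 1(J\ge1)\Pi\|\le C\varepsilon^{5/4}$.

The function $\Theta'-1$ is supported in $\{J\ge1\}$, and $\|\dot\nu\,\delta L_0\|\le C/(t\varepsilon)$. So $\Xi\Pi$ is negligible. By Lemma 2, $\Xi-\Xi^*=\dot\nu[\delta L_0,\Theta']$ is negligible. Hence so is $\Pi\Xi$.

**Step 3: the derivative of $f(L)$.** Write $f(x)=\int\hat f(\tau)e^{i\tau x}d\tau$. Since $\nabla$ is a derivation, $\nabla F=\mathcal J(\nabla L)$, where
$$\mathcal J(B)=i\int\hat f(\tau)\int_0^\tau e^{i\tau'L}Be^{i(\tau-\tau')L}\,d\tau'd\tau$$
is the derivative of $f$ at $L$ in the direction $B$. This formula shows that
$$\|\mathcal J(B)\|\le C\|B\|,\qquad \mathcal J(B)=f'(L)B+O(\|[L,B]\|).$$
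Similarly $\|[g(L),B]\|\le C\|[L,B]\|$. By (14),
$$\mathcal J(P)=-g(L)Pg(L)+\text{negligible},\qquad -g(L)Pg(L)\le C\varepsilon/t .$$

Since $f$ vanishes near $[\frac12,\infty)$, a small self-adjoint perturbation of $L$ within the range of $1-\Pi$ does not change $f(L)$. By linearity, $\mathcal J\big((1-\Pi)B(1-\Pi)\big)=0$ for every $B$. Thus $\|\mathcal J(\Xi)\|\le C(\|\Xi\Pi\|+\|\Pi\Xi\|)$, and $\mathcal J(\Xi)$ is negligible by Step 2. ∎

**Lemma 7.** *For $t_0\le t\le T_\hbar$ we have $\|\Pi\chi v_*(t)\|^2\ge1-Ct^{-1/40}$.*

*Proof.* Put $u=\chi v_*$. By (7) and Lemma 2(2),
$$
i\dot u=\Omega\nu(K+\varepsilon^MR)u+i\Gamma v_*+O(\Omega\varepsilon^M).
$$
Only bounded operators occur in this identity, so it holds for $L^2$ solutions by density. Hence
$$
\frac d{dt}\langle u,Fu\rangle\le\langle u,(\nabla F)u\rangle+\Omega\nu\varepsilon^M\|[R,F]\|+2\|F\Gamma\|+C\Omega\varepsilon^M .
$$

By Lemma 2(2), $\nu\|[R,F]\|\le C\nu\|[R,L]\|\le C/\varepsilon$.

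To bound $F\Gamma$, apply (13) to $X=E_j\Pi$, taking for $B_1$ and $B_2$ the compressions of $\varepsilon L$ to the ranges of $E_j$ and $\Pi$. Then $B_1X-XB_2=-E_j\,\varepsilon L\,(1-E_j)\Pi$, and (11) gives
$$\|E_j\Pi\|\le C\varepsilon\|E_{j-1}\Pi\|+C\varepsilon|\alpha| .$$
Thus $\|E_M\Pi\|\le C\varepsilon^M+C/(t\Omega)$, and (10) yields $\|F\Gamma\|\le C\varepsilon/t$. With Lemma 6 and (5), we obtain
$$
\frac d{dt}\langle u,Fu\rangle\le Ct^{-1-1/40}. \tag{15}
$$

At $t=T_\hbar$ we have $h=\varepsilon^{5/4}$. By Lemma 4, $\varphi$ is then an eigenvector of $L_0$ with eigenvalue in $[-\frac1{10},C\varepsilon^{3/4}]$. So $f(L_0)\varphi=\varphi$, while $\|F-f(L_0)\|\le C|\alpha|$. Lemma 5 now gives
$$\langle u,Fu\rangle(T_\hbar)\ge1-CT_\hbar^{-1/3}.$$
Integrate (15) from $t$ to $T_\hbar$ and use $F\le\Pi$. ∎

## 6. The lower bounds

**Proof of Proposition D.** We first show that $\langle v_*,Dv_*\rangle=o(1)$.

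For $t\ge T_\hbar$, this follows from Lemma 5 and $\langle\varphi,D\varphi\rangle\le\mu+C\varepsilon=o(1)$.

For $t<T_\hbar$, Lemma 7 gives $\|v_*-\Pi\chi v_*\|=o(1)$, because $(1-\chi)^2\le1-\chi^2$. Also $\Pi D\Pi\le C\varepsilon$, because $D=\varepsilon L+O(\varepsilon)$. The claim follows in this range too.

Set $\psi_*^\hbar=\mathcal V^{-1}v_*$ and extend it to all times as a solution of (3). Since $\|[\mathcal V,D]\|\le C\varepsilon$, we have $\langle\psi_*^\hbar,D\psi_*^\hbar\rangle=o(1)$. By (6), for each $\epsilon>0$, the mass of $\psi_*^\hbar$ in $|n/\nu-1|>\epsilon$ is $o(1)$.

The mass on the auxiliary indices $n<0$ is conserved, so it is zero. Thus $\psi_*^\hbar$ is a solution in $L^2(\mathbb R)$. Finally $H=\hbar^p\lambda(N)$, and $\hbar^p\lambda(\nu)=\mathcal E(t)(1+o(1))$ by (2). The proposition follows. ∎

**Proof of Theorem A.** Let $Q_t=\mathbf 1\big(\mathcal E(t)/2\le H\le2\mathcal E(t)\big)$. By Proposition D there is $t_1$, independent of $\hbar$, such that $\|(1-Q_t)\psi_*^\hbar(t)\|\le\frac1{10}$ for $t\ge t_1$.

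Along solutions of (1),
$$\frac d{dt}\langle\psi,H\psi\rangle=-\beta(t)\langle\psi,-i\hbar\partial_{x_1}\psi\rangle .$$
Since $|\beta|\le1$, this gives $\|H^{1/2}\mathcal U^\hbar(0,t_1)u\|\le\|H^{1/2}u\|+t_1\|u\|$.

Apply this to $u=Q_{t_1}\psi_*^\hbar(t_1)$. It shows that $\psi_*^\hbar(0)$ is within $\frac1{10}$ of a vector whose energy is bounded uniformly in $\hbar$. Hence there is $E_*$, independent of $\hbar$, with $\|\mathbf 1(H>E_*)\psi_*^\hbar(0)\|\le\frac15$.

Let $\psi_0^\hbar$ be the normalization of $\mathbf 1(H\le E_*)\psi_*^\hbar(0)$. For $t\ge t_1$, unitarity gives $\|Q_t\,\mathcal U^\hbar(t,0)\psi_0^\hbar\|\ge\frac7{10}$. Therefore
$$\|\mathcal U^\hbar(t,0)\psi_0^\hbar\|_r\ge\tfrac7{10}\big(\mathcal E(t)/2\big)^{r/2}\ge c_r\Omega(t)^{rl/(l-1)}.$$
For $0\le t\le t_1$, use $\|\cdot\|_r\ge\|\cdot\|$ and decrease $c_r$.

For an arbitrary datum, unitarity and Proposition D give
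$$\liminf_{t\to\infty}\|Q_t\,\mathcal U^\hbar(t,0)\psi_0\|\ge|\langle\psi_*^\hbar(0),\psi_0\rangle| .$$
This proves the last assertion, with the hyperplane $\langle\psi_*^\hbar(0),\psi_0\rangle=0$. ∎

**Proof of Corollary B.** (1) Let $f$ be the prescribed rate. For $\tau\ge0$ and $0<\epsilon\le1$ put
$$a(\tau)=\log f(e^\tau)+\log(1+\tau),\qquad C'_\epsilon=\sup_{\tau\geq0}\,(a(\tau)-\epsilon\tau)<\infty .$$
The function $a_1(\tau)=\inf_{0<\epsilon\le1}(C'_\epsilon+\epsilon\tau)$ majorizes $a$. It is concave, nondecreasing and $1$-Lipschitz, and its slope tends to $0$.

Average $a_1(\tau+\cdot)$ against a smooth probability density supported in $[0,1]$. The result $a_2\ge a_1$ has bounded derivatives of every positive order, and $a_2'\to0$. So $\Omega(t)=\exp a_2(\log\langle t\rangle)$ is admissible, and $\Omega(t)\ge f(t)$ for $t\ge1$. Apply Theorem A.

(2) For $\phi=t\log^s\langle t\rangle$, the function $\Omega=\dot\phi\asymp\log^s\langle t\rangle$ is admissible. It remains to check that $\beta\in G^s$.

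Let $\tau=\log\langle t\rangle$. On the complex disc of radius $1$ about the real point $t$, the function $\phi$ is holomorphic and $|\phi'|\le C\tau^s$. On the disc of radius $c\tau^{1-s}$, with $c$ small, we thus have $|\operatorname{Im}\phi|\le\tau/20$ and $|\beta|\le Ce^{-\tau/20}$. Cauchy's estimate gives
$$|\beta^{(j)}(t)|\le Cc^{-j}j!\,\tau^{(s-1)j}e^{-\tau/20}\le C_1^{j+1}(j!)^s .\qquad∎$$

## 7. The upper bound

We prove Theorem C. Now $\hbar$ is fixed, and constants may depend on it. After rescaling time, (3) reads $i\dot\psi=(A+b(t)Y)\psi$ on $\ell^2(\mathbb N_0)$, with $b\in G^s$.

Put $\varrho=pr/2$, so that $\|u\|_r\asymp\|(1+N)^\varrho u\|$. For matrices and time-dependent matrices define
$$
|B|=\sum_k(1+|k|)^\varrho\sup_n|B_{n+k,n}|,\qquad |B|_a=\sum_{j\ge0}\frac{a^j}{(j!)^s}\sup_t|\partial_t^jB(t)| .
$$
Both are Banach algebra norms. Since $\sup_{j\ge1}j^se^{-(j-1)/k}\le Ck^s$ for $k\ge1$,
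$$
|\dot B|_{ae^{-1/k}}\le Ck^sa^{-1}|B|_a . \tag{16}
$$

**Step 1: reduction to a bounded perturbation.** By (2) and the simplicity of the spectrum, for $m\ne n$,
$$
|\lambda_m-\lambda_n|\ge c\max(m,n)^{p-1},\qquad |\lambda_{m+1}-\lambda_{n+1}-\lambda_m+\lambda_n|\le C\langle m-n\rangle^2n_+^{p-2}. \tag{17}
$$
Set $G_{mn}=-iY_{mn}/(\lambda_m-\lambda_n)$ for $m\neq n$, and $G_{nn}=0$. Then $G$ is symmetric, and $i[G,A]=-Y$ because $Y_{nn}=0$. Lemma 1 and (17) give, for every $k$,
$$|(\delta^jG)_{mn}|\le C_kn_+^{\gamma+1-p-j}\langle m-n\rangle^{-k},\qquad j=0,1 .$$
By (4), $|[G,Y]_{mn}|\le C_kn_+^{2\gamma-p}\langle m-n\rangle^{-k}$. Since $\gamma+1-p=\frac{2-l}{l+1}\le0$ and $2\gamma-p<0$, both $|G|$ and $|[G,Y]|$ are finite.

We have
$$\frac{d}{db}\,e^{ibG}(A+bY)e^{-ibG}=b\,e^{ibG}\,i[G,Y]\,e^{-ibG}.$$
So $e^{ib(t)G}\psi$ evolves under $A+V_0(t)$, where
$$V_0=b^2\int_0^1\tau\,e^{i\tau bG}\,i[G,Y]\,e^{-i\tau bG}d\tau-\dot b\,G .$$
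For small $a_0>0$, the number $m_0:=|V_0|_{a_0}$ is finite.

**Step 2: averaging.** Fix an integer $k\ge1$. Put $a_j=a_0e^{-j/k}$ and $n_0=\lceil C_*k^{s/(p-1)}\rceil$, with $C_*$ large and independent of $k$.

For a matrix $V$, let $V^{\rm off}$ consist of its entries with $m\ne n$ and $\max(m,n)>n_0$. By (17), on these entries $|\lambda_m-\lambda_n|\ge g_*:=cn_0^{p-1}$.

For $0\le j\le k$ we construct Hamiltonians $A+Z_j+V_j$ with
$$Z_j^{\rm off}=0,\qquad|Z_j|_{a_j}\le2m_0(1-2^{-j}),\qquad|V_j|_{a_j}\le2^{-j}m_0 .$$
Start with $Z_0=0$. Given step $j$, put $(X_j)_{mn}=-i(V_j^{\rm off})_{mn}/(\lambda_m-\lambda_n)$, with zero diagonal. Then $i[X_j,A]=-V_j^{\rm off}$ and $|X_j|_{a_j}\le2^{-j}m_0/g_*$.

Write $\mathrm{Ad}_\tau B=e^{i\tau X_j}Be^{-i\tau X_j}$. Multiplying the unknown by $e^{iX_j}$ gives $Z_{j+1}=Z_j+V_j-V_j^{\rm off}$ and
$$
V_{j+1}=\int_0^1(1-\mathrm{Ad}_\tau)V_j^{\rm off}\,d\tau+(\mathrm{Ad}_1-1)(Z_j+V_j)-\int_0^1\mathrm{Ad}_\tau\dot X_j\,d\tau .
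$$
If $g_*\ge2m_0$, then (16) gives
$$|V_{j+1}|_{a_{j+1}}\le C\,\frac{m_0+k^s}{g_*}\,2^{-j}m_0 .$$
For large $C_*$ this is at most $2^{-j-1}m_0$, which closes the induction.

Since $\sum_j|X_j|_{a_j}\le1$, the total transformation and its inverse, including the factor $e^{ibG}$, are bounded in $|\cdot|$ uniformly in $t$ and $k$.

**Step 3: the weighted estimate.** Let $\omega=\max(N,n_0)^\varrho$. Since $\omega_m/\omega_n\le(1+|m-n|)^\varrho$, we have $\|\omega B\omega^{-1}\|\le|B|$.

The operator $\omega$ commutes with the self-adjoint operator $A+Z_k(t)$. Duhamel's formula and Gronwall's lemma, followed by undoing the transformations, give
$$\|\omega\psi(t)\|\le C\exp\big(2^{-k}m_0|t|\big)\|\omega\psi(0)\| ,$$
with $C$ independent of $k$. Choose $k=\lceil\log_2\langle t\rangle\rceil$. Then
$$\|\psi(t)\|_r\le C\big(\|\psi(0)\|_r+n_0^\varrho\|\psi(0)\|\big),\qquad n_0^\varrho\le Ck^{\frac{spr}{2(p-1)}}=Ck^{\frac{srl}{l-1}} .$$
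This proves Theorem C. ∎
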